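\documentclass{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\title{A Simple Strongly Subquadratic Algorithm for Unique Assembly Verification in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of Wylie's theorem that Unique Assembly Verification (UAV) in the 2D Abstract Tile Assembly Model (aTAM) takes strongly subquadratic time. For $n$ tiles and $O(n)$ tile types, our algorithm uses $O(n^{5/3})$ time and linear space at every temperature, which improves the original $\widetilde{O}(n^{71/36})$ time bound. The proof rests on one observation: if blocking a tile inside a square prevents a tile outside it from attaching, then so does blocking a single unfilled arc of the square's boundary. Applying the same step to nested squares lowers the time to $O(n^{3/2})$.
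\end{abstract}

\section{Introduction}\label{sec:intro}

In Winfree's Abstract Tile Assembly Model (aTAM), square tiles attach one at a time to a growing seed \cite{Winfree}. This rule is enough to simulate Turing machines \cite{Winfree} and to build large squares from few tile types \cite{RW}.

Unique Assembly Verification (UAV) is the task of checking that a system with $t$ tile types always ends in a given assembly of $n$ tiles. Adleman et al.\ \cite{Adleman} solved it in $O(n^2+nt)$ time by regrowing the assembly once for each position, with that position blocked. At temperature 1, Doty \cite{Doty} replaced the regrowth with a search for cut vertices and obtained $O(n\log t)$. Wylie \cite{Wylie} recently gave the first strongly subquadratic algorithm in 2D for every constant temperature. Its ingredients include planar separators, peeling, geometric range searching, sparse contact graphs, and threshold-frontier compression. That paper lists the techniques and refers to a separate Lean development for the proof. Our comparison is based on this description, and we know of no other proof.

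\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}\hline
\textbf{Temp.} & \textbf{Time} & \textbf{Space} & \textbf{Reference}\\ \hline
1 & $O(n\log n)$ & $O(n)$ & \cite{Doty}\\ \hline
any & $O(n^2)$ & $O(n)$ & \cite{Adleman}\\ \hline
$O(1)$ & $\widetilde{O}(n^{71/36})$ & $\widetilde{O}(n^{19/12})$ & \cite{Wylie}\\ \hline
any & $O(n^{5/3})$ & $O(n)$ & \textbf{Thm.~\ref{thm:main}}\\ \hline
any & $O(n^{3/2})$ & $O(n)$ & \textbf{Thm.~\ref{thm:nested}}\\ \hline
\end{tabular}
\caption{Algorithms for UAV in the 2D aTAM when $t=O(n)$. The notation $\widetilde{O}$ hides powers of $\log n$.}
\label{tab:results}
\end{table}

\paragraph{AI Statement.}
This paper was produced by an AI model (Claude). All proofs appear in full below. They have not been machine-checked.

\paragraph{Contributions.}
Theorem~\ref{thm:main} reproves the 2D theorem of \cite{Wylie} with smaller time and space bounds and the same dependence on $t$ (see Table~\ref{tab:results}). The algorithm needs only greedy growth, sorting, and arrays of counters. The proof uses no outside result other than the basic properties of winding numbers. Theorem~\ref{thm:nested} is an optional refinement that improves the exponent further.

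\section{Definitions}\label{sec:defs}

\paragraph{The Abstract Tile Assembly Model.}
A \emph{tile type} is a unit square with a \emph{glue} on each side, and each glue has a nonnegative integer \emph{strength}. Adjacent tiles whose facing glues are equal form a bond of that strength. \emph{Positions} are the vertices of the grid graph $\mathbb{Z}^2$, and an \emph{assembly} places tiles on a nonempty connected set of positions. A system $\Gamma=(T,S,\tau)$ consists of a set $T$ of $t$ tile types, a finite \emph{seed} assembly $S$, and a \emph{temperature} $\tau\ge1$. A tile may attach at an empty position when its bonds there total at least $\tau$. The assemblies reached from $S$ in this way are \emph{producible}. The system \emph{uniquely builds} a finite assembly $A$ if $A$ is producible and every producible assembly is a subassembly of $A$. Equivalently, all growth ends in $A$.

\begin{problem}[Unique Assembly Verification]
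The input is a system $\Gamma$ and an assembly $A$ of $n$ tiles with types in $T$. Decide whether $\Gamma$ uniquely builds $A$.
\end{problem}

We use a word RAM in which each coordinate, glue label, strength, and $\tau$ occupies $O(1)$ words. After sorting the positions, we link each tile of $A$ to its neighbors and reject unless $S$ is a subassembly of $A$. From now on, a \emph{tile} is a tile of $A$, which we identify with its position.

\paragraph{Blocked Growth.}
Let $B$ be a set of positions disjoint from $S$. Start from $S$, attach tiles of $A\setminus B$ for as long as possible, and call the result $A_B$. We write $A_p$ for $A_{\{p\}}$. Extra neighbors never hinder an attachment, so the order does not matter, and $B\subseteq B'$ implies $A_{B'}\subseteq A_B$. The set $A_B$ is connected, contains $S$, and avoids $B$.

We can compute $A_B$ in $O(n)$ time by reexamining the four neighbors of each newly attached tile. If the positions of $B$ are then unblocked one by one, we resume the same run after each, for $O(n+|B|)$ time in total. We reject if $A_\emptyset\ne A$, since $A$ is then not producible. \emph{Assume from here on that $A_\emptyset=A$.}

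\paragraph{Boxes and Gaps.}
A \emph{box} of side $k$ is a set of positions $X=\{a,\dots,a+k\}\times\{b,\dots,b+k\}$. Its boundary cycle is its \emph{ring} $R$, and its \emph{interior} is $X\setminus R$. Its \emph{fringe} $F$ consists of the $O(k)$ tiles outside $X$ that are adjacent to a tile in $X$. An \emph{arc} is a run of at most $|R|=4k$ consecutive ring positions, read counterclockwise. It may include positions not in $A$. The \emph{gaps} of a set $Z$ are the maximal nonempty arcs disjoint from $Z$. In particular, if $Z$ misses the ring, its only gap is $R$.

\section{Contributions}

\subsection{A Reduction to Blocked Growth}

We begin with the criterion of Adleman et al.\ \cite{Adleman}, and test it with a dictionary of glues in the manner of \cite{Doty}. Throughout, $P=(n+t)\log(n+t+2)$.

\begin{lemma}[Reduction]\label{lem:reduce}
Suppose we know, for every tile $p\notin S$, which neighbors of $p$ lie in $A_p$. Then UAV can be decided in $O(P)$ further time and $O(n+t)$ space.
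\end{lemma}

\begin{proof}
Call a type \emph{wrong} at a position $p\notin S$ if $A$ does not have that type at $p$. If a wrong type can attach to $A_p$ at $p$, the answer is no. Conversely, if the answer is no, some growth sequence makes a first wrong attachment, say at $p$. The assembly just before it is contained in $A_p$, so the same type can attach to $A_p$. It therefore suffices to test each of the at most $5n$ non-seed positions in or next to $A$. We know the glues of $A_p$ that face $p$, since $A_p=A$ when $p\notin A$.

For each type and each set of its sides of total strength at least $\tau$, form a key listing those sides and their glues. Sort these at most $16t$ keys and store each distinct key with its types, keeping only two if there are more. To test $p$, look up the at most $16$ subsets of the glues facing $p$ and check whether a wrong type appears.
\end{proof}

\subsection{A Simple Subquadratic Algorithm}

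We cut the plane into boxes and compute each $A_p$ only near the box containing $p$, with a table standing in for the rest of the assembly. Tabulating boundary behavior and placing the boxes by shifting \cite{HM} both appear in \cite{Wylie}. Our simplification is that the table needs entries only for single arcs. Intervals play a similar role in Goldschlager's evaluation of monotone planar circuits \cite{Goldschlager}. The topological step is a version of a classical separation argument in the plane (see \cite{Newman}, and \cite{Timar} for related arguments in graphs).

\begin{theorem}[2D UAV]\label{thm:main}
A deterministic algorithm decides UAV in the 2D aTAM, for every $\tau\ge1$, in
\[
O\bigl(n^{5/3}+P\bigr)
\]
time and $O(n+t)$ space. The constants do not depend on $\tau$.
\end{theorem}

This implies the bounds of \cite{Wylie}, namely $O(n^{71/36}\Lambda^{37/18}+P)$ time and $O(n^{19/12}\Lambda^{11/6}+n+t)$ space, where $\Lambda=1+\log(n+2)$.

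For the next two lemmas, fix a box $X$ of side $k$ with ring $R$ and fringe $F$, and a tile $p\notin S$ in its interior.

\begin{lemma}[One Gap Suffices]\label{lem:gap}
If a tile $u$ outside $X$ is not in $A_p$, then $u\notin A_J$ for some gap $J$ of $A_p$.
\end{lemma}

\begin{proof}
We first find a closed walk $C$ that has different winding numbers around $p$ and $u$ and lies in $A_p\cup J$, where $J$ is a gap of $A_p$ or is empty. The ring winds once around $p$ and zero times around $u$. If $A_p$ misses the ring, take $C=J=R$. Otherwise, join a fixed seed tile to each position of $R\cap A_p$ by a path in the connected set $A_p$. These paths split the ring into closed walks: go out along one path, follow the ring counterclockwise to the next position of $R\cap A_p$, and return along that position's path. None of these walks visits $p$ or $u$. Each path is used once in each direction, so their winding numbers add up to those of the ring. Hence one of the walks serves as $C$.

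Suppose $u\in A_J$, and fix an order in which $A_J$ grows. Every tile $v\ne p$ of $A_J\setminus A_p$ has an earlier neighbor outside $A_p$, because otherwise $v$ could attach to $A_p$. Stepping backward from $u$ therefore gives a path from $u$ to $p$ in $A_J\setminus A_p$. This path avoids both $A_p$ and $J$, so it avoids $C$. Then $C$ has the same winding number around $p$ and $u$, a contradiction. Thus $u\notin A_J$, and $J$ is nonempty because $A_\emptyset=A$.
\end{proof}

\paragraph{The Table.}
The table of $X$ has one \emph{row} for each tile $x\in R\setminus S$. For each $u\in F$, the row stores the greatest length of a seed-free arc $J$ starting at $x$ such that $u\in A_J$, where length $0$ is allowed. To fill the row, block the longest seed-free arc starting at $x$ and grow. Then unblock its positions one by one from the far end, noting when each $u$ appears. \emph{A row thus costs $O(n+k)$ time.}

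Given any seed-free arc $J$, the table lists $F\setminus A_J$ in $O(k)$ time. If $J$ contains no tile, the list is empty. Otherwise, drop the positions before its first tile $x$, which does not change $A_J$, and list those $u$ whose entry in row $x$ is less than the remaining length.

\begin{lemma}[Local Growth]\label{lem:local}
Given the table of $X$, the set $A_p\cap(X\cup F)$ can be computed in $O(k^2)$ time.
\end{lemma}

\begin{proof}
Start with $Z=S\cap X$ and apply these rules, in any order, until neither adds a tile.
\begin{enumerate}
\item Add a tile of $X\setminus\{p\}$ if its bonds to $Z$ total at least $\tau$.
\item Add a tile $u\in F$ if $u\in A_J$ for every gap $J$ of $Z$.
\end{enumerate}

\emph{Every added tile is in $A_p$.} Assume inductively that $Z\subseteq A_p$. The claim is clear for Rule 1. If $u\in F\setminus A_p$, Lemma~\ref{lem:gap} gives a gap $J$ of $A_p$ with $u\notin A_J$. This gap lies in a gap $J'$ of $Z$. Hence $u\notin A_{J'}$, and Rule 2 does not add $u$.

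\emph{No tile is missed.} List $A_p$ in an order of growth, seed first. Suppose $v$ is the first tile in the list that lies in $X\cup F$ but not in the final set $Z$. If $v\in X$, then $v\notin S$ and all its earlier neighbors are in $Z$, so Rule 1 applies. If $v\in F$, then the list up to $v$ meets the ring only in $Z$. Thus $v\in A_J$ for every gap $J$ of $Z$, and Rule 2 applies. Both cases are contradictions.

\emph{Running time.} Rule 1 is ordinary greedy growth on $O(k^2)$ tiles. For Rule 2, keep for each $u\in F$ a count of the current gaps $J$ with $u\notin A_J$. There are $O(k)$ gaps at the start, and each of the at most $4k$ ring tiles added replaces one gap by at most two. Finding a gap by scanning the ring, and adding or removing its share of the counts, takes $O(k)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil n^{1/3}\rceil$. Some residue class of columns modulo $k$ holds at most $n/k$ tiles, and so does some residue class of horizontal lines. Find both by counting. The chosen lines hold at most $2n/k$ tiles and cut the plane into boxes of side $k$, whose rings lie on the lines. Group the tiles by box by sorting.

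For each tile $p\notin S$ on a line, compute $A_p$ directly in $O(n)$ time. For each box that contains a tile, build its table and apply Lemma~\ref{lem:local} to every tile $p\notin S$ in its interior. We now know which neighbors of each $p$ lie in $A_p$, and Lemma~\ref{lem:reduce} finishes the verification.

A tile lies on at most four rings, so the tables have at most $8n/k$ rows altogether. The total time is
\[
O\Bigl(\frac{n}{k}\cdot n+n\cdot k^2+P\Bigr)=O\bigl(n^{5/3}+P\bigr).
\]
Only one table, of size $O(k^2)$, is kept at a time, so the space is $O(n+t)$.
\end{proof}

\subsection{A Further Improvement by Nesting}

The table of a small box can itself be filled by local growth in a larger box. This top-down scheme parallels the computation of external distance tables in planar graphs \cite{BSW}.

\begin{theorem}[2D UAV with Nested Boxes]\label{thm:nested}
The time in Theorem~\ref{thm:main} can be lowered to $O(n^{3/2}+P)$, still with $O(n+t)$ space.
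\end{theorem}

\begin{proof}
Lemmas~\ref{lem:gap} and~\ref{lem:local} remain true when $\{p\}$ is replaced by a nonempty, connected, seed-free set $B$ of interior positions. In the proof of Lemma~\ref{lem:gap}, use $A_B$ in place of $A_p$ and let $p$ be any position of $B$. The backward path from $u$ now ends somewhere in $B$, and we continue it to $p$ within $B$, which avoids $A_B\cup R$. The proof of Lemma~\ref{lem:local} needs only the same substitution. A step allowed by the two rules stays allowed when $B$ shrinks. Hence one run, resumed after each unblocking, handles a shrinking sequence of such sets in $O(k^2)$ total time.

Use levels $k=1,4,16,\dots,K$, where $K$ is the least power of $4$ with $K\ge\sqrt n$. At level $k$, choose lines of spacing $k$ that hold at most $2n/k$ tiles, as before. Around each resulting square that contains a tile, take the concentric box of side $3k$. Its ring lies on the lines, and each position is in at most $16$ such boxes. The tables of level $k$ thus have $O(n/k)$ rows of $O(k)$ entries each.

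Fill the tables of level $K$ directly, in $O(n^2/K)$ time. Now let $X'$ be a box of level $k<K$, and let $v$ be a tile in it. Let $X$ be the box of level $4k$ around a square containing $v$. In the $\ell_\infty$ metric, all of $X'$ is within $3k$ of $v$, while the ring of $X$ is at least $4k$ from $v$. So $X'$ lies in the interior of $X$, and its fringe lies in $X$. A row of $X'$ concerns a shrinking sequence of arcs, so one resumed run in $X$ fills it in $O(k^2)$ time. (Fringe tiles that appear for no nonempty arc get entry $0$.) Level $k$ therefore costs $O(nk)$, plus $O(n\log n)$ for sorting.

Every tile lies in the interior of a box of level $1$, where Lemma~\ref{lem:local} supplies the data for Lemma~\ref{lem:reduce} in $O(1)$ time. The total is $O(n^2/K+nK+n\log^2 n+P)=O(n^{3/2}+P)$. Each level takes $O(n)$ space, and only two levels are kept at a time.
\end{proof}

\begin{thebibliography}{10}

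\bibitem{Adleman}
L.~Adleman, Q.~Cheng, A.~Goel, M.-D. Huang, D.~Kempe, P.~Moisset de Espan\'es, and P.~W.~K. Rothemund.
Combinatorial optimization problems in self-assembly.
In \emph{Proc. 34th ACM Symposium on Theory of Computing}, pages 23--32, 2002.

\bibitem{BSW}
G.~Borradaile, P.~Sankowski, and C.~Wulff-Nilsen.
Min $st$-cut oracle for planar graphs with near-linear preprocessing time.
\emph{ACM Transactions on Algorithms}, 11(3), 2015. arXiv:1003.1320.

\bibitem{Doty}
D.~Doty.
Producibility in hierarchical self-assembly.
\emph{Natural Computing}, 15(1):41--49, 2016. arXiv:1304.7804.

\bibitem{Goldschlager}
L.~M. Goldschlager.
A space efficient algorithm for the monotone planar circuit value problem.
\emph{Information Processing Letters}, 10(1):25--27, 1980.

\bibitem{HM}
D.~S. Hochbaum and W.~Maass.
Approximation schemes for covering and packing problems in image processing and VLSI.
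\emph{Journal of the ACM}, 32(1):130--136, 1985.

\bibitem{Newman}
M.~H.~A. Newman.
\emph{Elements of the Topology of Plane Sets of Points}.
Cambridge University Press, second edition, 1951.

\bibitem{RW}
P.~W.~K. Rothemund and E.~Winfree.
The program-size complexity of self-assembled squares.
In \emph{Proc. 32nd ACM Symposium on Theory of Computing}, pages 459--468, 2000.

\bibitem{Timar}
\'A.~Tim\'ar.
Boundary-connectivity via graph theory.
\emph{Proceedings of the American Mathematical Society}, 141(2):475--480, 2013. arXiv:0711.1713.

\bibitem{Winfree}
E.~Winfree.
\emph{Algorithmic Self-Assembly of DNA}.
PhD thesis, California Institute of Technology, 1998.

\bibitem{Wylie}
T.~Wylie.
A strongly subquadratic algorithm for unique assembly verification in the abstract tile assembly model.
arXiv:2611.32980, 2026.

\end{thebibliography}

\end{document}
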